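\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{exm}{Example}
\newcommand{\isdef}{\stackrel{\rm def}{=}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\begin{center}
{\Large \bf On Approximability of Welfare in\\[3pt]
Fractional Hedonic Games: Below the Factor Two}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the problem of partitioning a weighted graph so that the sum of the
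average degrees of the parts is as large as possible. This is the maximization
of utilitarian welfare in fractional hedonic games, and for unweighted graphs
it is also known as {\it Max Dense Graph Partition}. In both settings the best
known approximation factor has been $2$, attained by a maximum matching, and
it has been open since 2015 whether one can do better. We give a deterministic
polynomial time algorithm that achieves at least $0.623$ of the optimum, i.e.\
a factor less than $1.61$, for arbitrary valuations, which may be asymmetric
and negative. The main tool is a rounding procedure for fractional set
packings that removes vertices in groups and yet keeps the removal events of
different vertices exactly independent.\\
The same procedure achieves, for each fixed $r\geq 3$, at least
$1-\sqrt{2/r}$ of the welfare of any family of disjoint coalitions of size at
least $r$. We also prove that, unless $P=NP$, there is no polynomial time
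approximation scheme even for unweighted graphs of maximum degree $5$, which
answers a question of Bazgan, Casel and Cazals.
\begin{itemize}
\item[]{\footnotesize {\bf Key words:} fractional hedonic games, social
welfare, dense graph partition, approximation algorithms, randomized rounding,
maximal coupling.}
\item[]{\footnotesize {\bf Subject classification:} 05C85, 68Q17, 68W25, 91A12.}
\end{itemize}
\end{abstract}

\section{Introduction}
Fractional hedonic games are a standard model of coalition formation, in which
an agent judges a coalition by the average value of its members
\cite{ABBHOP19}. Since the number of coalitions is not prescribed, they also
serve as a model for finding communities in a network. The most basic
optimization question about them is how well the total utility of the agents
can be approximated.

Recall that such a game consists of a finite set $V$ of agents and a rational
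valuation $\nu_u(v)$ for every ordered pair of agents, with $\nu_u(u)=0$. The
utility of $u$ in a coalition $S\ni u$ is $\sum_{v\in S}\nu_u(v)/|S|$, and the
(utilitarian) {\it welfare} of a partition $\cP$ of $V$ is
\begin{equation}\label{EQSW}
\sum_{S\in\cP}\ \frac{1}{|S|}\sum_{u,v\in S}\nu_u(v).
\end{equation}
When the valuations form the adjacency matrix of a simple graph, (\ref{EQSW})
is the sum of the average degrees of the subgraphs induced by the parts. This
case was introduced independently in graph theory \cite{DBM12}, and is called
{\it Max Dense Graph Partition}.

Let us fix the setting. The sum (\ref{EQSW}) depends only on the numbers
$w(uv)=(\nu_u(v)+\nu_v(u))/2$. Hence, we work with a {\it weighted graph}
$G=(V,w)$, where $w$ assigns a rational number of either sign to every
unordered pair of distinct vertices. The graph is {\it unweighted} if all
weights are $0$ or $1$. For $S\subseteq V$, the total weight of the pairs
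inside $S$ is denoted by $w(S)$. A {\it subpartition} of $V$ is a family of
disjoint nonempty subsets of $V$.

\begin{defin}
The {\it mean weight} and the {\it welfare} of a set $S$ with $|S|\geq 2$ are
\[
\mu(S)\isdef \frac{w(S)}{\binom{|S|}{2}},\qquad
f(S)\isdef\frac{2w(S)}{|S|}=(|S|-1)\,\mu(S).
\]
Both are defined to be $0$ when $|S|\leq 1$. For a subpartition $\cP$ we put
$f(\cP)\isdef\sum_{S\in\cP}f(S)$, and $\opt(G)$ is the maximum of $f(\cP)$
over all partitions of $V$.
\end{defin}

A subpartition can be completed by singletons without changing its welfare, so
an algorithm may return a subpartition. The problem we consider is the
following.

\medskip
\noindent{\bf MAX WELFARE}\\[2pt]
\begin{tabular}{@{}ll}
INSTANCE: & A weighted graph $G=(V,w)$.\\
GOAL: & Find a partition $\cP$ of $V$ that maximizes $f(\cP)$.
\end{tabular}
\medskip

\noindent
An algorithm has {\it ratio} $\rho\leq 1$, or {\it factor} $1/\rho$, if its
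output always has welfare at least $\rho\opt(G)$. The following facts are
known.

\begin{alphthm}\label{THMKNOWN}\ \\
{\rm (i) \cite{DBM12,AGGMT15,BCC22}} {\rm MAX WELFARE} is $NP$-hard, even for
unweighted cubic graphs.\\
{\rm (ii) \cite{AGGMT15,FKMZ21}} In every weighted graph $G$, a maximum weight
matching has welfare at least $\opt(G)/2$.
\end{alphthm}

Aziz, Gaspers, Gudmundsson, Mestre and T\"aubig \cite{AGGMT15} proved (ii) for
unweighted graphs, obtained the factor $4$ for weighted ones, and asked for
better factors. The weighted form of (ii) is due to Flammini, Kodric, Monaco
and Zhang \cite{FKMZ21}. Large cliques show that matchings cannot do better,
and no other algorithm has been known to do better, even for unweighted graphs
(see the recent accounts in \cite{BRS25,MHCLZ26}). Bazgan, Casel and Cazals
\cite{BCC22} asked whether the factor $2$ can be improved for unweighted
graphs, and whether a polynomial time approximation scheme can be ruled out.
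Both questions are repeated in \cite[Section 4.3]{OPEN23}. In this article we
answer both of them affirmatively.

Better results have been available for special classes of unweighted graphs.
There are exact algorithms for trees \cite{DBM12}, and for block graphs and
graphs of bounded tree-width \cite{HIO23}. There is also a factor $4/3$ for
cubic graphs, and an approximation scheme for complements of bounded degree
graphs \cite{BCC22}. For two other objectives on unweighted graphs, the
egalitarian and the Nash welfare, Ma, Hu, Chen, Lin and Zhang \cite{MHCLZ26}
have recently obtained the factor $2$, along with inapproximability results.

It is useful to see why the usual rounding of a fractional packing of
coalitions is not enough. Contention resolution schemes (e.g.\ see
\cite{CVZ14}) guarantee that each element is retained with a certain
probability. However, the welfare of a part of a coalition depends on which
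members are retained {\it together}, and $f$ is neither monotone nor
submodular. What one can evaluate is a {\it uniformly} random part of $S$,
whose mean weight is $\mu(S)$ in expectation. For parts of size two, this
averaging underlies Theorem~\ref{THMKNOWN}(ii) (see \cite{FKMZ21,BRS25}). The
difficulty is to give large uniform parts to many overlapping coalitions at
once.

In Section~\ref{SECCOUP} we show how a coalition can take a uniform part while
the set of removed vertices keeps a product distribution
(Theorem~\ref{THMSTEP}). The construction uses the classical maximal coupling
\cite{LIN92} of two binomial distributions. It also discards some vertices on
purpose, a device that is used in online matching to control the probability
that a single vertex is available (e.g.\ see \cite{BRS25}). In
Section~\ref{SECBND} we iterate this step to round a linear program, in such a
way that a coalition of size $s$ loses only an $O(1/\sqrt{s})$ fraction of its
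welfare (Theorem~\ref{THMROUND}).

In Section~\ref{SECMAIN} we treat small coalitions by the simplex matching
algorithm of Anshelevich and Karagiozova \cite{AK11}, and we prove our main
result, that the better of the two solutions has ratio $0.623$
(Theorem~\ref{THMMAIN}). In Section~\ref{SECHARD} we show that the problem is
$APX$-hard for unweighted graphs of maximum degree $5$
(Theorem~\ref{THMHARD}).

\section{A Basic Coupling}\label{SECCOUP}
A random set $X\subseteq V$ is a {\it product set} with marginals $(x_v)$ if
the events $v\in X$ are mutually independent and have probabilities $x_v$. It
is {\it $p$-random} if all marginals are equal to $p$. With the convention
$0^0=1$, define
\[
b_{s,m}(p)\isdef\binom{s}{m}p^m(1-p)^{s-m},\qquad
\Delta_s(p,p')\isdef\frac12\sum_{m=0}^{s}\left|b_{s,m}(p)-b_{s,m}(p')\right|.
\]
The following theorem describes one step of our rounding.

\begin{thm}\label{THMSTEP}
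Let $X\subseteq V$ be a product set with marginals $(x_v)$, let
$S\subseteq V$ have size $s\geq 1$, and let $0<p<p'\leq 1$ be such that
$x_v\leq p$ for all $v\in S$. There is a randomized rule, which depends only
on $p$, $p'$ and $(x_v)_{v\in S}$ and inspects only $X\cap S$, that produces
sets $X'$ and $R$ with
\[X\subseteq X'\subseteq X\cup S,\qquad R\subseteq X'\setminus X,\]
and has the following properties.\\
{\rm (i)} $X'$ is a product set, with marginals $x_vp'/p$ for $v\in S$ and
$x_v$ for $v\notin S$.\\
{\rm (ii)} We have $s(p'-p)\geq\Delta_s(p,p')$ and
\[
\E f(R)=\mu(S)\,\Big(s(p'-p)-\Delta_s(p,p')\Big)\prod_{v\in S}\frac{x_v}{p}.
\]
\end{thm}

The proof needs two lemmas. A random subset of $S$ is called {\it
exchangeable} if its distribution is invariant under all permutations of $S$.

\begin{lem}\label{LEMAVG}
Let $S\subseteq V$.\\
{\rm (i)} If $R$ is an exchangeable subset of $S$, then
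$\E f(R)=\mu(S)\big(\E|R|-\Pr[R\neq\emptyset]\big)$.\\
{\rm (ii)} If $|S|=s_1+\dots+s_\ell$ with integers $s_i\geq 2$, and $g$ is any
real function, then $S$ has a partition into sets $T_i$ of sizes $s_i$ such
that $\sum_i g(s_i)\mu(T_i)\geq\mu(S)\sum_i g(s_i)$.
\end{lem}
\begin{proof}
For $r\geq 2$, a uniform pair in a uniform $r$-subset $T$ of $S$ is a uniform
pair in $S$. Hence $\E\mu(T)=\mu(S)$. Conditioned on $|R|=r$, the set $R$ is a
uniform $r$-subset, so its expected welfare is $(r-1)\mu(S)$ for $r\geq 1$ and
$0$ for $r=0$. This gives (i). For (ii), take a uniformly random ordered
partition with the given sizes. The two sides are then equal in expectation.
\end{proof}

\begin{lem}\label{LEMJUMP}
Let $Y$ be a $p$-random subset of a set $A$ of size $a$, and let
$0<p<p'\leq 1$. There is a randomized rule that enlarges $Y$ to a $p'$-random
subset $Y'$ of $A$, such that $Y'\setminus Y$ is exchangeable in $A$ and
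\[\E|Y'\setminus Y|=a(p'-p),\qquad \Pr[Y'\neq Y]=\Delta_a(p,p').\]
\end{lem}
\begin{proof}
Write $\beta_m:=b_{a,m}(p)>0$, $\beta'_m:=b_{a,m}(p')$ and $z^+:=\max\{z,0\}$.
Then
\[\Delta:=\Delta_a(p,p')=\sum_m(\beta_m-\beta'_m)^+=\sum_m(\beta'_m-\beta_m)^+.\]
Given $|Y|=m$, make a {\it jump} with probability
$(\beta_m-\beta'_m)^+/\beta_m$, and otherwise put $Y':=Y$. In a jump, choose
$m'$ with probability $(\beta'_{m'}-\beta_{m'})^+/\Delta$. We then have
$\beta'_m/\beta_m<1<\beta'_{m'}/\beta_{m'}$, and since $\beta'_m/\beta_m$ is
nondecreasing in $m$, it follows that $m'>m$. Obtain $Y'$ by adding to $Y$ a
uniformly random subset of $A\setminus Y$ of size $m'-m$.

A jump occurs with probability $\Delta$, and for every $m$,
\[\Pr[\,|Y'|=m\,]=\min\{\beta_m,\beta'_m\}+(\beta'_m-\beta_m)^+=\beta'_m.\]
The joint distribution of $(Y,Y')$ is invariant under the permutations of $A$.
Thus $Y'\setminus Y$ is exchangeable, and $Y'$ is an exchangeable set of
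binomially distributed size, which means that it is $p'$-random. Finally,
$\E|Y'\setminus Y|=\E|Y'|-\E|Y|=a(p'-p)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{THMSTEP}]
For $v\in S$ put $a_v:=x_v/p\in[0,1]$. We first choose a set $A\subseteq S$ of
{\it active} vertices. Every vertex of $X\cap S$ is active, and every
$v\in S\setminus X$ is made active independently with probability
$(a_v-x_v)/(1-x_v)\in[0,1]$. Thus, independently for different $v\in S$, we
have
\[
\Pr[v\in A\cap X]=a_vp,\quad \Pr[v\in A\setminus X]=a_v(1-p),\quad
\Pr[v\notin A]=1-a_v.
\]
Consequently, conditioned on $A$, the set $Y:=X\cap S$ is a $p$-random subset
of $A$. Enlarge it to $Y'\subseteq A$ by Lemma~\ref{LEMJUMP}, and define
\[
X':=X\cup Y',\qquad
R:=\begin{cases}Y'\setminus Y&\text{if }A=S,\\ \emptyset&\text{otherwise.}\end{cases}
\]
The set $X'\cap S=Y'$ is a $p'$-random subset of the product set $A$, so it is
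a product set with marginals $a_vp'$. It is obtained from $X\cap S$ and fresh
randomness, so it is independent of $X'\setminus S=X\setminus S$. This proves
(i).

The event $A=S$ has probability $\prod_{v\in S}a_v$. On this event,
Lemmas~\ref{LEMJUMP} and \ref{LEMAVG}(i) show that the conditional expectation
of $f(R)$ is $\mu(S)(s(p'-p)-\Delta_s(p,p'))$. The inequality in (ii) is
$\E|Y'\setminus Y|\geq\Pr[Y'\neq Y]$, in Lemma~\ref{LEMJUMP} with $a=s$.
\end{proof}

When Theorem~\ref{THMSTEP} is applied repeatedly, the losses $\Delta_s$
accumulate. Their total is controlled by
\[Q(s)\isdef\sum_{m=1}^{s}b_{s,m}(m/s),\]
which is a known expression for Ramanujan's $Q$-function (for this function,
see \cite{FGKP95}). We only need the following elementary facts about it.

\begin{lem}\label{LEMQ}
Let $s\geq 2$.\\
{\rm (i)} If $0\leq p_0\leq\dots\leq p_N\leq 1$, then
$\sum_{j=0}^{N-1}\Delta_s(p_j,p_{j+1})\leq Q(s)$.\\
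{\rm (ii)} We have $Q(s)\leq s-1/2$ and $Q(s)\leq\sqrt{\pi s/2}$.
\end{lem}
\begin{proof}
(i) On $[0,1]$, each of $b_{s,0}$ and $b_{s,s}$ has total variation $1$. For
$0<m<s$, the function $b_{s,m}$ increases from $0$ to $b_{s,m}(m/s)$ and then
decreases to $0$. Half of the sum of these total variations is
$1+\sum_{m=1}^{s-1}b_{s,m}(m/s)=Q(s)$.

(ii) Every term of $Q(s)$ is at most $1$, and the first one is
$(1-1/s)^{s-1}\leq 1/2$. For the second bound, we use Stirling's formula in
the form $m!=\sqrt{2\pi m}\,(m/e)^me^{r_m}$ with
$\frac{1}{12m+1}<r_m<\frac{1}{12m}$ \cite{ROB55}. For $0<m<s$ we have
$r_s<r_m+r_{s-m}$, and so
\[b_{s,m}(m/s)\leq\sqrt{\frac{s}{2\pi}}\ \varphi(m),\qquad
\text{where }\ \varphi(x):=\frac{1}{\sqrt{x(s-x)}}.\]
The function $\varphi$ is convex and symmetric about $s/2$, its integral over
$(0,s)$ is $\pi$, and its integral over $(0,1/2)$ is at least $\sqrt{2/s}$.
Therefore,
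\[
Q(s)\leq 1+\sqrt{\frac{s}{2\pi}}\int_{1/2}^{s-1/2}\varphi(x)\,dx
\leq 1+\sqrt{\frac{\pi s}{2}}-\frac{2}{\sqrt{\pi}}<\sqrt{\frac{\pi s}{2}}.
\qedhere
\]
\end{proof}

\begin{exm}
This example shows what may happen if independence is not maintained. Take $N$
centers and $N$ disjoint groups of $t$ leaves, and join every center to every
leaf by an edge of weight $1$. Each of the $N^2$ sets $S$ formed by a center
and a group has welfare $2t/(t+1)$, and $x_S:=1/N$ is a fractional packing.
Consider the familiar rounding, in the style of \cite{KT02}, that orders the
sets randomly and gives each vertex to the first set containing it. The leaves
of a group always go together. Hence a set receives positive welfare only if
it precedes all $2N-2$ other sets that meet it, and the expected welfare is
\[\frac{N}{2N-1}\sum_S x_Sf(S).\]
For large $N$ this loses almost one half, however large the coalitions are.
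\end{exm}

\section{The Case of Bounded Coalitions}\label{SECBND}
Fix an integer $k\geq 2$, and let $\cF_k$ be the family of all $S\subseteq V$
with $2\leq|S|\leq k$ and $\mu(S)>0$. For a nonempty set $S$, put
$\val(S)\isdef(|S|-Q(|S|))\,\mu(S)$, and consider the linear program
\[
L_k(G)\isdef\max\Big\{\sum_{S\in\cF_k}\val(S)\,y_S\ :\ \
y\geq 0,\ \ \sum_{S\ni v}y_S\leq 1\ \ \forall\, v\in V\Big\}.
\]
It has at most $|V|^k$ variables. By omitting the parts with $\mu(S)\leq 0$,
we see that every subpartition $\cP$ into sets of size at most $k$ satisfies
\begin{equation}\label{EQLP}
L_k(G)\geq\sum_{S\in\cP}\val(S).
\end{equation}
This section is devoted to the following rounding theorem.

\begin{thm}\label{THMROUND}
For all fixed $k\geq 2$ and $0<\epsilon<1$, there is a deterministic
polynomial time algorithm that, given a weighted graph $G$, finds a
subpartition $\cA$ with $f(\cA)\geq(1-\epsilon)L_k(G)$.
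\end{thm}

We begin by replacing the fractional solution with a regular hypergraph of
constant degree. The argument is that of Beck and Fiala \cite{BF81}.

\begin{lem}\label{LEMBF}
For every fixed integer $D>k$, one can find in polynomial time a list
$S_1,\dots,S_M$ of members of $\cF_k$ and singletons, with repetitions
allowed, such that every vertex lies in exactly $D$ members of the list and
$\sum_i\val(S_i)\geq(D-k)L_k(G)$.
\end{lem}
\begin{proof}
Let $y$ be an optimal solution of the linear program, multiplied by $D-k$.
Call a set $S$ {\it floating} if $y_S$ is not an integer, and call a vertex
{\it crowded} if it lies in more than $k$ floating sets. If there is a
floating set, then counting incidences shows that there are fewer crowded
vertices than floating sets. Hence there is a nonzero vector $z$, supported on
the floating sets, with $\sum_{S\ni v}z_S=0$ for every crowded $v$. Choose its
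sign so that $\sum_S\val(S)z_S\geq 0$, and move $y$ in the direction $z$ until
one more coordinate becomes an integer. Repeat this until no set is floating.

The objective never decreases, and each coordinate stays between the floor and
the ceiling of its initial value. The load $\sum_{S\ni v}y_S$ of a vertex is
at most $D-k$ initially, and does not change while $v$ is crowded. Afterwards
at most $k$ of its terms change, each by less than $1$. So the final load is
at most $D$. List each $S$ exactly $y_S$ times, and add singletons to make all
loads equal to $D$.

There are at most $|\cF_k|$ iterations. Each $z$ solves a system with
coefficients $0$ and $1$, so it can be taken integral and of polynomial
length. An iteration multiplies a common denominator of $y$ by one entry of
$z$. Hence all numbers have polynomial length.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{THMROUND}]
Let $\eta:=\epsilon/3$. Choose, in this order, a positive integer $D$, a
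rational $\theta\in(0,1)$ and a positive integer $T$ such that
\begin{equation}\label{EQPAR}
k/D\leq\eta,\qquad \theta^{2kD}\geq 1-\eta,\qquad 2k\,\theta^{TD}\leq\eta.
\end{equation}
These are constants. For $0\leq j\leq(T+1)D$ and $0\leq t<T$, define
\[p_j:=\theta^{(T+1)D-j},\qquad J_t:=\{(t+1)D,\dots,(t+2)D-1\}.\]
Take the list given by Lemma~\ref{LEMBF}. Each member meets at most $k(D-1)$
other members. By greedy coloring, we may order the list so that it consists
of at most $kD$ consecutive {\it blocks}, each made of pairwise disjoint sets.
We first analyze the following randomized algorithm, and then we remove its
randomness.

\begin{algorithm}[H]
\caption{Round the list $S_1,\dots,S_M$}
\label{ALGROUND}
\begin{algorithmic}[1]
\STATE Let $X$ be a $p_0$-random subset of $V$, and set $c(v)\leftarrow 0$ for
all $v\in V$.
\FOR{$t=0,\dots,T-1$}
\FOR{$i=1,\dots,M$}
\STATE Choose $j\in J_t$ uniformly at random.
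\STATE Apply the rule of Theorem~\ref{THMSTEP} with $S=S_i$, $x_v=p_{c(v)}$,
$p=p_j$ and $p'=p_{j+1}$, obtaining $X'$ and $R$.
\STATE $X\leftarrow X'$, \ $R_{t,i}\leftarrow R$, \ and
$c(v)\leftarrow c(v)+1$ for all $v\in S_i$.
\ENDFOR
\ENDFOR
\STATE Return the family $\cA$ of the nonempty sets $R_{t,i}$.
\end{algorithmic}
\end{algorithm}

\noindent{\bf Step 1.} The invariant.\\
The set $X$ only grows, and $R_{t,i}$ consists of vertices that enter $X$ in
iteration $(t,i)$. Hence $\cA$ is a subpartition for every outcome of the
random choices.

The counters $c(v)$ are not random. We claim that, at the start of every
iteration, the unconditional distribution of $X$ is that of a product set with
marginals $p_{c(v)}$. This holds initially. Every vertex lies in exactly $D$
members of the list, so at the start of iteration $(t,i)$ we have
$tD\leq c(v)<(t+1)D$ for $v\in S_i$. Thus, for every $j\in J_t$,
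\begin{equation}\label{EQACT}
\theta^{2D}\leq\frac{p_{c(v)}}{p_j}=\theta^{\,j-c(v)}\leq 1
\qquad\forall\, v\in S_i.
\end{equation}
Since $j$ is independent of $X$, Theorem~\ref{THMSTEP} applies for each value
of $j$. It gives a product set whose marginal at $v\in S_i$ is
$p_{c(v)}p_{j+1}/p_j=p_{c(v)+1}$, and whose other marginals are unchanged.
This distribution is the same for all $j$, and the claim follows.

\medskip
\noindent{\bf Step 2.} The expected welfare.\\
Fix $i$ with $s:=|S_i|\geq 2$, so that $\mu(S_i)>0$. By
Theorem~\ref{THMSTEP}(ii), (\ref{EQACT}) and (\ref{EQPAR}),
\[
\E f(R_{t,i})\geq(1-\eta)\,\frac{\mu(S_i)}{D}\sum_{j\in J_t}
\Big(s(p_{j+1}-p_j)-\Delta_s(p_j,p_{j+1})\Big).
\]
The sets $J_t$ partition $\{D,\dots,(T+1)D-1\}$, and we have
$p_D=\theta^{TD}$ and $p_{(T+1)D}=1$. Summing over $t$ and using
Lemma~\ref{LEMQ}(i), we obtain
\[
\sum_{t}\E f(R_{t,i})\geq(1-\eta)\,\frac{\mu(S_i)}{D}
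\Big(s-s\,\theta^{TD}-Q(s)\Big)\geq(1-\eta)^2\,\frac{\val(S_i)}{D},
\]
where the last inequality holds since
$s\,\theta^{TD}\leq\eta/2\leq\eta\,(s-Q(s))$ by Lemma~\ref{LEMQ}(ii). If $S_i$
is a singleton, then $f(R_{t,i})=0=\val(S_i)$. Consequently, by
Lemma~\ref{LEMBF},
\[
\E f(\cA)\geq(1-\eta)^2\,\frac{D-k}{D}\,L_k(G)\geq(1-\eta)^3L_k(G)
\geq(1-\epsilon)L_k(G).
\]

\noindent{\bf Step 3.} Derandomization.\\
We represent the random choices by independent {\it seeds}. Each vertex has a
seed that decides whether it belongs to the initial set $X$. Each iteration
$(t,i)$ has a seed that lists, for every $Y\subseteq S_i$, an independent
sample of the outcome $(X'\cap S_i,R)$ of lines 4 and 5 on the input
$X\cap S_i=Y$. A seed takes a bounded number of values, with rational
probabilities from a finite set that depends only on $k$ and $\epsilon$.

The whole run passes through at most $kDT$ blocks. Within one block, a vertex
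is affected by at most one iteration. The outcome of that iteration is
determined by its seed and by the state of at most $k$ vertices before the
block. By induction, the state of a vertex after the $\ell$th block, and every
set $R_{t,i}$ produced in that block, is a function of at most $(k+1)^\ell$
seeds, which can be listed in advance.

Hence $f(\cA)$ is a sum of $TM$ terms, each depending on a bounded number of
seeds. Its conditional expectation, given the values of any set of seeds, can
be computed exactly in polynomial time by enumeration in each term. By the
method of conditional expectations (e.g.\ see \cite{AS16}), we fix the seeds
one at a time without decreasing this expectation. The resulting subpartition
has welfare at least $(1-\epsilon)L_k(G)$.
\end{proof}

Since $Q(s)/s$ tends to $0$, one can compete almost perfectly with solutions
that consist of large coalitions. No upper bound on their sizes is needed.

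\begin{cor}\label{CORLARGE}
For every fixed integer $r\geq 3$, there is a deterministic polynomial time
algorithm that finds a partition of welfare at least
$(1-\sqrt{2/r})\,f(\cP)$ for every subpartition $\cP$ whose parts all have
size at least $r$.
\end{cor}
\begin{proof}
We may assume that $\mu(S)>0$ for all $S\in\cP$. Write each $|S|$ as a sum of
integers in $[r,2r-1]$, and apply Lemma~\ref{LEMAVG}(ii) with $g(s)=s-Q(s)$.
By (\ref{EQLP}) and Lemma~\ref{LEMQ}(ii),
\[
L_{2r-1}(G)\geq\Big(1-\sqrt{\frac{\pi}{2r}}\Big)\sum_{S\in\cP}|S|\,\mu(S)
\geq\Big(1-\sqrt{\frac{\pi}{2r}}\Big)f(\cP).
\]
Since $\pi/2<2$, it suffices to apply Theorem~\ref{THMROUND} with a small
enough $\epsilon$ depending on $r$.
\end{proof}

\section{The Approximation Algorithm}\label{SECMAIN}
We can now state the main result of this article.

\begin{thm}\label{THMMAIN}
There is a deterministic polynomial time algorithm that, given a weighted
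graph $G$, finds a partition of welfare at least $0.623\,\opt(G)$. In
particular, the utilitarian welfare of arbitrary fractional hedonic games, as
well as Max Dense Graph Partition, can be approximated within a factor less
than $1.61$.
\end{thm}

Theorem~\ref{THMROUND} alone is not sufficient, since it only guarantees one
half of the welfare of a coalition of size $2$. For small coalitions we use
the following extension of weighted matching.

\begin{alphthm}[Anshelevich and Karagiozova \cite{AK11}]\label{THMSIMPLEX}
Let $H$ be a hypergraph with edges of sizes $2$ and $3$ and nonnegative
integer costs $c$. Suppose that for every edge $\{x,y,z\}$, the pairs
$\{x,y\}$, $\{y,z\}$ and $\{x,z\}$ are also edges, and
\[c(\{x,y\})+c(\{y,z\})+c(\{x,z\})\leq 2\,c(\{x,y,z\}).\]
Then a perfect matching of $H$ of minimum cost can be found in polynomial
time, whenever $H$ has a perfect matching.
\end{alphthm}

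\begin{lem}\label{LEMSMALL}
One can find in polynomial time a subpartition $\cA$ such that
$f(\cA)\geq\sum_{S\in\cP}\frac{|S|}{2}\mu(S)$ for every subpartition $\cP$.
\end{lem}
\begin{proof}
Put $h(S):=\frac{|S|}{2}\mu(S)$, and extend $h$ additively to subpartitions.
Singletons have $h=0$, and every integer greater than $1$ is a sum of $2$'s
and $3$'s. So, by Lemma~\ref{LEMAVG}(ii), the maximum of $h$ over all
subpartitions is attained by a subpartition $\cA$ into pairs and triples.
Every part of such a maximizer has $h\geq 0$. As $f=h$ on pairs and $f=4h/3$
on triples, we have $f(\cA)\geq h(\cA)$. It remains to find a maximizer of
this form.

Let $U$ be a set of $|V|+2$ new vertices. Form a hypergraph on $V\cup U$ whose
edges are all pairs, all triples inside $V$, and all triples inside $U$.
Define $h(e):=0$ for the edges that meet $U$, and let
\[c(e):=B|e|-h(e),\qquad\text{where }\ B:=\max_{uv}|w(uv)|.\]
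These costs are nonnegative. Inside $V$ we have $h(e)=w(e)$ for a pair and
$h(e)=w(e)/2$ for a triple, so the condition of Theorem~\ref{THMSIMPLEX} holds
with equality. The same is true inside $U$. We make the costs integral by
clearing denominators.

Every subpartition of $V$ into pairs and triples extends to a perfect
matching. Indeed, match its uncovered vertices to distinct vertices of $U$,
and split the rest of $U$, which has at least two elements, into pairs and
triples. Conversely, the edges of a perfect matching that lie inside $V$ form
such a subpartition $\cA$, and the cost of the matching before scaling is
$B|V\cup U|-h(\cA)$. Thus a perfect matching of minimum cost gives the desired
maximizer.
\end{proof}

We compare the two algorithms with the optimum through the function
\[g(s)\isdef\frac{9}{20}\cdot\frac{s}{2}+\frac{11}{20}\,\big(s-Q(s)\big).\]

\begin{lem}\label{LEMNUM}
Let $\rho:=0.6235$. Then $g(s)\geq\rho\,(s-1)$ for all integers $s\geq 2$, and
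$g(s)\geq\rho s$ for all integers $s\geq 21$.
\end{lem}
\begin{proof}
The first inequality is equivalent to $Q(s)\leq\ell(s):=(303s+1247)/1100$. For
$s\leq 10$ it follows from the table below, in which $Q$ is rounded up and
$\ell$ is rounded down.
\begin{center}\small
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|ccccccccc}
$s$&2&3&4&5&6&7&8&9&10\\ \hline
$Q(s)$&1.5000&1.8889&2.2188&2.5104&2.7747&3.0182&3.2451&3.4584&3.6603\\
$\ell(s)$&1.6845&1.9600&2.2354&2.5109&2.7863&3.0618&3.3372&3.6127&3.8881
\end{tabular}
\end{center}
For $s\geq 11$ we use $Q(s)\leq\sqrt{\pi s/2}$. We have
$\sqrt{11\pi/2}<4.16<\ell(11)$, and on $[11,\infty)$ the derivative of
$\sqrt{\pi s/2}$ is less than $0.19<303/1100$.

The second inequality is equivalent to $Q(s)\leq 303s/1100$. By
Lemma~\ref{LEMQ}(ii), this holds whenever $s\geq\frac{\pi}{2}(1100/303)^2$,
and the last number is less than $21$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{THMMAIN}]
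Compute a subpartition $\cA_1$ by Lemma~\ref{LEMSMALL}, and a subpartition
$\cA_2$ by Theorem~\ref{THMROUND} with $k=41$ and $\epsilon=1/2000$. Return
the better one, completed by singletons.

Consider an optimal partition, and delete its parts with $\mu(S)\leq 0$. The
remaining parts have total welfare at least $\opt(G)$. If such a part $S$ has
at most $41$ vertices, keep it. By Lemma~\ref{LEMNUM}, it satisfies
$g(|S|)\mu(S)\geq\rho f(S)$. Otherwise, write $|S|$ as a sum of integers in
$[21,41]$. By Lemmas~\ref{LEMAVG}(ii) and \ref{LEMNUM}, we can split $S$ into
sets $T_i$ of these sizes such that
\[\sum_i g(|T_i|)\,\mu(T_i)\geq\rho\,|S|\,\mu(S)\geq\rho f(S).\]
Since $g>0$, deleting the sets $T_i$ with $\mu(T_i)\leq 0$ does not decrease
the left side. Altogether, we obtain a subpartition $\cP\subseteq\cF_{41}$
with
\[\sum_{S\in\cP}g(|S|)\,\mu(S)\geq\rho\opt(G).\]
By Lemma~\ref{LEMSMALL}, Theorem~\ref{THMROUND} and (\ref{EQLP}),
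\begin{align*}
\max\{f(\cA_1),f(\cA_2)\}&\geq\frac{9}{20}f(\cA_1)+\frac{11}{20}f(\cA_2)\\
&\geq(1-\epsilon)\sum_{S\in\cP}g(|S|)\,\mu(S)\ \geq\
(1-\epsilon)\,\rho\opt(G).
\end{align*}
As $(1-\epsilon)\rho=0.9995\cdot 0.6235>0.623$, the theorem follows.
\end{proof}

\section{Hardness for Unweighted Graphs}\label{SECHARD}
In this section we show that the ratio cannot be brought arbitrarily close to
$1$, even when there are no weights.

\begin{thm}\label{THMHARD}
There is a constant $\delta>0$ such that it is $NP$-hard to approximate {\rm
MAX WELFARE} with ratio $1-\delta$ on unweighted graphs of maximum degree at
most $5$. Hence Max Dense Graph Partition has no polynomial time approximation
scheme, unless $P=NP$.
\end{thm}

The reduction starts from the following known result, where $\alpha(F)$
denotes the independence number of a graph $F$.

\begin{alphthm}[see Alimonti and Kann \cite{AK00}]\label{THMIS}
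There is a constant $\delta_0>0$ such that, given a graph $F$ of maximum
degree at most $3$, it is $NP$-hard to find an independent set of size at
least $(1-\delta_0)\alpha(F)$.
\end{alphthm}

We also need a classical extension of Mantel's theorem, whose short proof we
include.

\begin{lem}\label{LEMMANTEL}
Suppose that a graph on $s$ vertices is not a triangle, and that each of its
edges lies in at most one triangle. Then it has at most $s^2/4$ edges.
\end{lem}
\begin{proof}
For triangle-free graphs this is Mantel's theorem. Otherwise $s\geq 4$, and we
fix a triangle. Every other vertex has at most one neighbor in it, so at most
$s$ edges meet the triangle. This gives at most $4$ edges for $s=4$, and at
most $6$ for $s=5$. For $s\geq 6$, the other vertices span at most
$((s-3)^2+3)/4$ edges by induction, where the additional $3/4$ covers the case
that they form a triangle. Finally,
$s+((s-3)^2+3)/4=(s^2-2s+12)/4\leq s^2/4$.
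\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{THMHARD}]
Let $F$ have maximum degree at most $3$, with $n$ vertices and $m\leq 3n/2$
edges.

\medskip
\noindent{\bf Step 1.} Removing triangles.\\
Subdivide every edge of $F$ twice, to get a triangle-free graph $F'$ with
$n+2m$ vertices and $3m$ edges. An independent set of $F$ can be extended in
$F'$ by one new vertex on each edge. Conversely, let $I'$ be independent in
$F'$, and suppose that $I:=I'\cap V(F)$ spans $e$ edges of $F$. Then
$|I'|\leq|I|+m-e$, and deleting one end of each of these edges leaves an
independent set of $F$ of size at least $|I'|-m$. In particular,
$\alpha(F')=\alpha(F)+m$.

\medskip
\noindent{\bf Step 2.} The construction.\\
For $u\in V(F')$, let $T_u$ be the set of edges of $F'$ at $u$, filled up to
size $3$ with new elements private to $u$. Let $H$ be the graph on
$\bigcup_uT_u$ in which two elements are adjacent if they lie in a common
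$T_u$. It has $N:=3(n+2m)-3m=3n+3m$ vertices and maximum degree at most $4$.
For $u\neq v$, the sets $T_u$ and $T_v$ share one element if $u$ and $v$ are
adjacent, and are disjoint otherwise.

A triangle of $H$ that is not one of the sets $T_u$ would have its edges in
three distinct, pairwise intersecting sets $T_u$. This is impossible, since
$F'$ is triangle-free. Thus the families of disjoint triangles of $H$
correspond to the independent sets of $F'$.

Let $G$ consist of two copies of $H$, together with a perfect matching that
joins the two copies of each vertex. The edges of this matching lie in no
triangle. Hence $G$ has maximum degree at most $5$, and each of its edges lies
in at most one triangle.

\medskip
\noindent{\bf Step 3.} The value of the optimum.\\
By Lemma~\ref{LEMMANTEL}, we have $f(S)\leq|S|/2$ unless $S$ induces a
triangle, in which case $f(S)=|S|/2+1/2$. So a partition $\cP$ of $V(G)$ with
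$t$ triangular parts satisfies $f(\cP)\leq N+t/2$. One of the copies of $H$
contains at least $t/2$ of these triangles. By Steps 1 and 2, we can compute
from $\cP$ an independent set of $F$ of size at least
\begin{equation}\label{EQBACK}
f(\cP)-N-m.
\end{equation}
On the other hand, take the same $\alpha(F')$ disjoint triangles in both
copies of $H$, and pair every remaining vertex with its copy. This partition
has welfare $4\alpha(F')+N-3\alpha(F')$. Therefore,
\[\opt(G)=N+m+\alpha(F)\leq 9n+\alpha(F)\leq 37\,\alpha(F),\]
where we have used $\alpha(F)\geq n/4$. If $f(\cP)\geq(1-\delta)\opt(G)$, then
(\ref{EQBACK}) is at least
$\alpha(F)-\delta\opt(G)\geq(1-37\delta)\alpha(F)$. The result follows from
Theorem~\ref{THMIS} with $\delta:=\delta_0/37$.
\end{proof}

\section{Concluding Remarks}
Unless $P=NP$, Theorems~\ref{THMMAIN} and \ref{THMHARD} place the best
polynomial time ratio for MAX WELFARE between $0.623$ and a constant less than
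$1$, both with and without weights. Large cliques are the worst case for
matchings, but by Corollary~\ref{CORLARGE} large coalitions are not an
obstacle to approximation. Our analysis is tightest for coalitions of sizes
$5$ and $6$, and we do not claim that its constant is optimal. Also, the
running time is a polynomial of high degree, since the linear program has up
to $|V|^{41}$ variables and the constants in the derandomization are very
large. The following problems remain open.
\begin{itemize}
\item Determine the approximation threshold of MAX WELFARE. Is the ratio $2/3$
attainable, at least for unweighted graphs?
\item Can the loss $O(1/\sqrt{r})$ in Corollary~\ref{CORLARGE} be reduced to
$O((\log r)/r)$?
\item Is there a combinatorial algorithm with a ratio greater than $1/2$ whose
running time is comparable to that of weighted matching?
\end{itemize}

Finally, one may consider other objectives. The rule of Theorem~\ref{THMSTEP}
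does not look at the weights, and the function $f$ enters its analysis only
through the expected value of a uniformly random subset. It would be
interesting to apply it to other partitioning problems in which this
expectation can be estimated.

\begin{thebibliography}{99}\small
\bibitem{OPEN23}
D.~Ajwani, R.~H.~Bisseling, K.~Casel et al., {\it Open problems in
(hyper)graph decomposition}, arXiv:2310.11812 (2023).

\bibitem{AK00}
P.~Alimonti and V.~Kann, {\it Some APX-completeness results for cubic graphs},
Theoret. Comput. Sci. 237 (2000), 123--134.

\bibitem{AS16}
N.~Alon and J.~H.~Spencer, {\it The Probabilistic Method}, 4th ed., Wiley,
2016.

\bibitem{AK11}
E.~Anshelevich and A.~Karagiozova, {\it Terminal backup, 3D matching, and
covering cubic graphs}, SIAM J. Comput. 40 (2011), 678--708.

\bibitem{ABBHOP19}
H.~Aziz, F.~Brandl, F.~Brandt, P.~Harrenstein, M.~Olsen and D.~Peters, {\it
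Fractional hedonic games}, ACM Trans. Econ. Comput. 7(2) (2019);
arXiv:1705.10116.

\bibitem{AGGMT15}
H.~Aziz, S.~Gaspers, J.~Gudmundsson, J.~Mestre and H.~T\"aubig, {\it Welfare
maximization in fractional hedonic games}, Proc. IJCAI 2015, 461--467.

\bibitem{BCC22}
C.~Bazgan, K.~Casel and P.~Cazals, {\it Dense graph partitioning on sparse and
dense graphs}, Proc. SWAT 2022; arXiv:2107.13282.

\bibitem{BF81}
J.~Beck and T.~Fiala, {\it ``Integer-making'' theorems}, Discrete Appl. Math.
3 (1981), 1--8.

\bibitem{BRS25}
M.~Bullinger, R.~Romen and A.~Schlenga, {\it The power of matching for online
fractional hedonic games}, arXiv:2505.06163 (2025).

\bibitem{CVZ14}
C.~Chekuri, J.~Vondr\'ak and R.~Zenklusen, {\it Submodular function
maximization via the multilinear relaxation and contention resolution
schemes}, SIAM J. Comput. 43 (2014), 1831--1879.

\bibitem{DBM12}
J.~Darlay, N.~Brauner and J.~Moncel, {\it Dense and sparse graph partition},
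Discrete Appl. Math. 160 (2012), 2389--2396.

\bibitem{FGKP95}
P.~Flajolet, P.~J.~Grabner, P.~Kirschenhofer and H.~Prodinger, {\it On
Ramanujan's $Q$-function}, J. Comput. Appl. Math. 58 (1995), 103--116.

\bibitem{FKMZ21}
M.~Flammini, B.~Kodric, G.~Monaco and Q.~Zhang, {\it Strategyproof mechanisms
for additively separable and fractional hedonic games}, J. Artificial
Intelligence Res. 70 (2021), 1253--1279.

\bibitem{HIO23}
T.~Hanaka, A.~Ikeyama and H.~Ono, {\it Maximizing utilitarian and egalitarian
welfare of fractional hedonic games on tree-like graphs}, arXiv:2310.05139
(2023).

\bibitem{KT02}
J.~Kleinberg and \'E.~Tardos, {\it Approximation algorithms for classification
problems with pairwise relationships: metric labeling and Markov random
fields}, J. ACM 49 (2002), 616--639.

\bibitem{LIN92}
T.~Lindvall, {\it Lectures on the Coupling Method}, Wiley, 1992.

\bibitem{MHCLZ26}
J.~Ma, M.~Hu, Y.~Chen, G.~Lin and A.~Zhang, {\it Approximation algorithms for
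social welfare maximization in fractional hedonic games}, arXiv:2612.43830.

\bibitem{ROB55}
H.~Robbins, {\it A remark on Stirling's formula}, Amer. Math. Monthly 62
(1955), 26--29.
\end{thebibliography}
\end{document}
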